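\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Lagrangian structure with arbitrary underactuation]{On the Lagrangian Structure of Reduced Dynamics with Arbitrary Degree of Underactuation: A Sharp Growth Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

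\begin{abstract}
This paper studies the reduced dynamics induced by a regular virtual holonomic constraint on a mechanical system with any degree of underactuation $d$. For $d=1$, Mohammadi, Maggiore and Consolini proved that these dynamics have a strictly convex Lagrangian only if they have one of the form kinetic minus potential energy. We prove the same for every $d$, provided that the energy grows at least like $|v|^p$ and more slowly than $|v|^{3p}$ in the velocity $v$, for some $p>1$. For every $d\geq3$ and every $p>1$, the conclusion fails if $o(|v|^{3p})$ is relaxed to $O(|v|^{3p})$. We also exhibit, for every $d\geq 3$, complete reduced dynamics that have an explicit Tonelli Lagrangian and no mechanical one.
\end{abstract}
\maketitle

\section*{Introduction}

A virtual holonomic constraint (VHC) confines a mechanical system to a submanifold of its configuration space by means of feedback. Such constraints are widely used to design gaits and other repetitive motions \cite{Wes,MC}. The forces that maintain a VHC generally do work, so the motion on the constraint need not inherit a variational principle from the original system.

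Mohammadi, Maggiore and Consolini \cite{MMC} determined when it has one, assuming that the degree of underactuation is one. The constraint is then a curve. On a line, the reduced dynamics are always mechanical. On a circle, the existence of a Lagrangian that is strictly convex in the velocity is equivalent to the existence of a mechanical Lagrangian, and both amount to the periodicity of two explicit functions, the virtual mass and the virtual potential \cite[Theorems 3.3 and 3.5]{MMC}. We investigate how far this equivalence extends to constraints of higher dimension.

{\em Contributions of this paper.} Let $d$ be the degree of underactuation, and let $E$ be the energy of a strictly convex Lagrangian for the reduced dynamics. Theorem~\ref{thm:1} states that, for every $d$, the reduced dynamics are mechanical as soon as
\[
|v|^p\lesssim E=o(|v|^{3p})\qquad\text{for some }p>1.
\]
Nothing is assumed about the topology, curvature or holonomy of the constraint. One might expect superlinearity of the Lagrangian to suffice. Theorem~\ref{thm:2} disproves this for every $d\geq3$, using a particle with a single actuator. Theorem~\ref{thm:3} shows that the threshold $3p$ is exact, endpoint included, for every $d\geq3$ and every $p>1$.

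{\em Related work.} Consolini, Costalunga and Maggiore \cite{CCM} showed that, for any $d$, the reduced dynamics are governed by an affine connection and a vector field. They characterized the mechanical case through metrizability of the connection, and did not consider other Lagrangians. In the absence of forces, our question is close to Szab\'o's theorem \cite{Sza} that the connection of a Berwald metric is Riemannian. That theorem is known to fail in indefinite signature \cite{FHPV}. Our counterexamples are positive definite, and the failure is caused by the force. The general inverse problem of the calculus of variations is treated in \cite{Dou}, and non-quadratic Lagrangians for systems that are already mechanical appear in \cite{HS}. Recent papers consider constrained equations \cite{PMM} and the global problem with a prescribed Riemannian multiplier \cite{Lac}. Here the multiplier is unknown and may depend on the velocity.

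Several of our tools are borrowed. The second moments in Section~\ref{sec:mass} adapt the Binet--Legendre metric of Matveev and Troyanov \cite{MT}. The wave kernel in Section~\ref{sec:lift} belongs to the theory of spherical means \cite{John}, and equation \eqref{eq:affine} is familiar from projective metrizability \cite{EM}. Scales are selected by the method of P\'olya peaks \cite{Edr}. Formula \eqref{eq:LW} is in the spirit of the integral representations used for Hilbert's fourth problem \cite{Pog}, and two-exponent growth conditions are standard in regularity theory \cite{Mar}.

{\em Notation.} For a Euclidean space $\V$, we write $\Sym\V$ for the space of symmetric contravariant two-tensors. We identify these tensors and quadratic forms with symmetric matrices, paired by $\langle M,P\rangle=\operatorname{tr}(MP)$. The symbol $\partial$ denotes differentiation in the velocity. The positive constants $C$ and $c_0$ may change from line to line. Manifolds and Lagrangians are smooth, and loops are piecewise smooth.

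\section{Introductory example}\label{sec:intro}

Let $d\geq3$, and consider a particle of unit mass with position $(x,z,\theta)\in\R\times\R\times\R^{d-1}$. Gravity acts in the $x$ direction, and there is one control input $\nu$:
\begin{equation}\label{eq:particle}
\ddot x=1,\qquad \ddot z=-\nu,\qquad \ddot\theta=\nu\,\theta .
\end{equation}
We constrain the particle to the cylinder $|\theta|=1$. The output $e=(|\theta|^2-1)/2$ satisfies $\ddot e=|\dot\theta|^2+\nu|\theta|^2$, so it has relative degree two on the cylinder. The constraint is maintained by $\nu=-|\dot\theta|^2$, and the reduced dynamics on $\R^2\times\mathbb S^{d-2}$ are
\begin{equation}\label{eq:ex}
\ddot x=1,\qquad \ddot z=|\dot\theta|^2,\qquad \ddot\theta=-|\dot\theta|^2\theta .
\end{equation}
Thus $\theta$ runs along a great circle at constant speed, while $(x,z)$ follows a parabola. All solutions are defined for all time.

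For the connection defined by \eqref{eq:ex}, parallel transport around a great circle fixes $\partial_z$ and adds $2\pi\partial_z$ to the unit tangent of the circle. No inner product is preserved by such a shear, so \eqref{eq:ex} is not mechanical. Nevertheless, we will see in Section~\ref{sec:examples} that \eqref{eq:ex} has a strictly convex, superlinear Lagrangian. This raises two questions.
\begin{enumerate}[Q1]
\item Which strictly convex Lagrangians force the reduced dynamics to be mechanical?
\item How close to that class can a Lagrangian of a non-mechanical system be?
\end{enumerate}

\section{Preliminaries on Virtual Holonomic Constraints}

The material in this section comes from \cite{MC,CCM}. Consider the control system
\[
D(q)\ddot q+C(q,\dot q)\dot q+\nabla\mathcal P(q)=B(q)\nu
\]
on an $n$-dimensional manifold $\mathcal Q$. Here $D$ is a Riemannian metric, $\mathcal P$ is a potential, and $B$ has $m$ independent columns. The degree of underactuation is $d=n-m$. A {\bf regular VHC} is a $d$-dimensional embedded submanifold $\C\subset\mathcal Q$ such that
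\[
T_q\mathcal Q=T_q\C\oplus\operatorname{Im}\big(D^{-1}(q)B(q)\big)\qquad\text{for all }q\in\C.
\]
We assume that $\C$ is connected. Exactly one feedback on $T\C$ makes $T\C$ invariant. Projecting the equations of motion onto the first summand gives the {\bf reduced dynamics}
\begin{equation}\label{eq:sys}
\nabla_{\dot s}\dot s=\Psi(s),\qquad s\in\C .
\end{equation}
In \eqref{eq:sys}, $\nabla$ is the projection of the Levi-Civita connection of $D$, and $\Psi$ is the projection of $-\operatorname{grad}\mathcal P$. The connection $\nabla$ is torsion-free, and we use no other property of $(\nabla,\Psi)$. For $d=1$, equation \eqref{eq:sys} reads $\ddot s=\Psi_1(s)+\Psi_2(s)\dot s^2$.

Fix $s_0\in\C$, and give $\V=T_{s_0}\C$ an auxiliary inner product. For a loop $\gamma:[0,1]\to\C$ based at $s_0$, let $A_t:\V\to T_{\gamma(t)}\C$ be parallel transport, and set
\begin{equation}\label{eq:AK}
A_\gamma=A_1,\quad a_t=A_t^{-1}\dot\gamma(t),\quad b_t=A_t^{-1}\Psi(\gamma(t)),\quad
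K_\gamma(t)=\int_0^t\big(a_{t'} b_{t'}^\top+b_{t'} a_{t'}^\top\big)\,dt'.
\end{equation}
The maps $A_\gamma$ form the holonomy group of $\nabla$.

\section{Main Results}

\begin{definition}
System \eqref{eq:sys} is said to be:
\begin{enumerate}[(a)]
\item {\bf Euler--Lagrange (EL)} with Lagrangian $L:T\C\to\R$ if the velocity Hessian $\partial^2L$ is positive definite everywhere and every solution of \eqref{eq:sys} solves the Euler--Lagrange equation of $L$. The {\bf energy} of $L$ is $E=v\cdot\partial L-L$.
\item {\bf Tonelli} if it is EL with a Lagrangian such that $L(s,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly for $s$ in compact sets.
\item {\bf Mechanical} if it is EL with $L=\frac12M_s(v,v)-V(s)$, where $M$ is a Riemannian metric.
\end{enumerate}
\end{definition}

Parts (a) and (c) are the definitions of \cite{MMC}, read in dimension $d$. Growth conditions refer to any Riemannian norm on $\C$. Since $\nabla$ is torsion-free, \eqref{eq:sys} is mechanical with data $(M,V)$ exactly when $\nabla M=0$ and $M(\Psi,\cdot)=-dV$; see \cite[Theorem 5.1]{CCM}.

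\medskip
\noindent{\bf Inverse Lagrangian Problem (ILP).} {\em Determine which growth conditions on a strictly convex Lagrangian imply that \eqref{eq:sys} is mechanical.}

\begin{theorem}[{\bf Solution to ILP -- Part 1}]\label{thm:1}
For every $d\geq1$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item System \eqref{eq:sys} is EL with a Lagrangian whose energy satisfies, for some $p>1$ and uniformly for $s$ in compact sets,
\begin{equation}\label{eq:growth}
\liminf_{|v|\to\infty}\frac{E(s,v)}{|v|^p}>0,\qquad \lim_{|v|\to\infty}\frac{E(s,v)}{|v|^{3p}}=0 .
\end{equation}
\item System \eqref{eq:sys} is mechanical.
\item There is an inner product $M_0$ on $\V$ such that $A_\gamma^\top M_0A_\gamma=M_0$ and $\langle M_0,K_\gamma(1)\rangle=0$ for every loop $\gamma$ at $s_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\bf Solution to ILP -- Part 2}]\label{thm:2}
For every $d\geq3$, the complete system \eqref{eq:ex} on $\R^2\times\mathbb S^{d-2}$ is Tonelli and is not mechanical. If $d\geq4$, it is not mechanical on any nonempty open subset.
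\end{theorem}

\begin{theorem}[{\bf Solution to ILP -- Part 3}]\label{thm:3}
Let $d\geq3$, $p>1$ and $U=(-1,1)\times(4,5)$. System \eqref{eq:ex} on $U\times\mathbb S^{d-2}$ is not mechanical, but it is EL with a Lagrangian whose energy satisfies
\[
c_0|v|^p\leq E(s,v)\leq C|v|^{3p}
\]
for all $s$ and all sufficiently large $|v|$.
\end{theorem}

\begin{remark}
Let $d\geq3$ and $1<p\leq\bar p$. By Theorems~\ref{thm:1} and~\ref{thm:3}, the bounds $|v|^p\lesssim E\lesssim|v|^{\bar p}$ force a mechanical structure {\em if and only if} $\bar p<3p$. For example, a uniformly convex Lagrangian of growth $o(|v|^6)$ always comes with a mechanical one. The Lagrangian that we construct for $p=2$ is uniformly convex and has growth $O(|v|^6)$.
\end{remark}

\begin{remark}
If $\C$ is a circle of length $T$ and $\gamma$ goes once around it, then $A_\gamma=\tilde M(T)^{-1/2}$ and $K_\gamma(1)=-2\tilde V(T)$, where $\tilde M$ and $\tilde V$ are the virtual mass and potential of \cite{MMC}. Hence (iii) is the periodicity condition of that paper. The equivalence of (ii) and (iii) restates the criterion of \cite{CCM}. The new part of Theorem~\ref{thm:1} is that (i) implies (iii).
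\end{remark}

\begin{remark}
Sharpness is claimed only for $d\geq3$. For $d=1$, \cite{MMC} needs no growth condition at all. The system in Theorem~\ref{thm:3} is incomplete, and the constraints in both counterexamples are noncompact. We do not decide whether \eqref{eq:growth} can be weakened when $\C$ is a closed manifold.
\end{remark}

\noindent{\sc Outline of the proofs.}
\begin{enumerate}[Step 1]
\item In Section~\ref{sec:lift} we derive a transport equation for $E$. We use it to extend $E$ to a function on positive definite tensors that is invariant under an affine action of the loops.
\item In Section~\ref{sec:mass} we show that the second moments of the energy sublevel sets are almost invariant under holonomy. Below the threshold $3p$, the error is small enough to produce a parallel metric.
\item In Section~\ref{sec:potential} we use the invariance from Step 1 to select a parallel metric for which the force has a potential. This proves Theorem~\ref{thm:1}.
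\item In Section~\ref{sec:examples} we associate a Lagrangian for \eqref{eq:ex} with a function on the plane. Two choices of this function prove Theorems~\ref{thm:2} and~\ref{thm:3}.
\end{enumerate}

\section{Lift of ILP to Symmetric Tensors}\label{sec:lift}

In this section \eqref{eq:sys} is EL with Lagrangian $L$. Given a loop $\gamma$, define functions on $\V$ by $L_t(v)=L(\gamma(t),A_tv)$ and $E_t(v)=E(\gamma(t),A_tv)$. Then $E_t=(v\cdot\partial-1)L_t$ and $E_1=E_0\circ A_\gamma$.

\begin{lemma}\label{lem:transport}
For all $v\in\V$, we have $\frac{d}{dt}E_t(v)=-\partial^2L_t(v)[a_t,b_t]$.
\end{lemma}
\begin{proof}
Choose coordinates in which the Christoffel symbols vanish at $s=\gamma(t)$. At that point the Euler--Lagrange equation gives, for every $v$,
\begin{equation}\label{eq:ELpoint}
v^jL_{s^jv^i}+\Psi^jL_{v^jv^i}-L_{s^i}=0 .
\end{equation}
Differentiate with respect to $v^l$ and take the part that is antisymmetric in $i$ and $l$. This gives $L_{s^lv^i}=L_{s^iv^l}$. Hence \eqref{eq:ELpoint} becomes $E_{s^i}=-\Psi^jL_{v^jv^i}$. In these coordinates a parallel vector has zero derivative at $s$, and the claim follows.
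\end{proof}

For a positive semidefinite $P\in\Sym\V$, let $k_P$ be the distribution on $\V$ with Fourier transform $\cos\sqrt{\xi^\top P\xi}$. This is the cosine kernel of the wave equation at time one. It is supported in the image of the closed unit ball under $P^{1/2}$, and for every linear map $T$,
\begin{equation}\label{eq:push}
\langle k_P,f\circ T\rangle=\langle k_{TPT^\top},f\rangle .
\end{equation}
In particular, for smooth $f$ the number $\langle k_P,f\rangle=\langle k_I,f\circ P^{1/2}\rangle$ depends smoothly on $P>0$. We define the {\bf lifted energy} and the action of a loop by
\[
\E(P)=\langle k_P,E_0\rangle,\qquad \Phi_\gamma(P)=A_\gamma\big(P+K_\gamma(1)\big)A_\gamma^\top .
\]
The map $\Phi_\gamma$ is the time-one map of the equation
\begin{equation}\label{eq:affine}
\nabla_{\dot\gamma}P=\dot\gamma\otimes\Psi+\Psi\otimes\dot\gamma .
\end{equation}
The maps $\Phi_\gamma$ therefore form a group $\mathcal G$ of affine transformations of $\Sym\V$.

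\begin{proposition}\label{prop:inv}
If $P+K_\gamma(t)>0$ for all $t\in[0,1]$, then $\E(\Phi_\gamma(P))=\E(P)$.
\end{proposition}
\begin{proof}
For any differentiable path $P(t)>0$ and any smooth $f$,
\[
\frac d{dt}\big\langle k_{P(t)},(v\cdot\partial-1)f\big\rangle=\frac12\Big\langle k_{P(t)},\sum_{i,j}\dot P^{ij}\partial_i\partial_jf\Big\rangle .
\]
Indeed, both sides are compactly supported distributions applied to $f$, so it suffices to take $f=e^{i\xi\cdot v}$. With $\sigma=\sqrt{\xi^\top P\xi}$, the left side is $\frac d{dt}(-\sigma\sin\sigma-\cos\sigma)=-\sigma\dot\sigma\cos\sigma$, which equals the right side.

Now take $P(t)=P+K_\gamma(t)$ and use Lemma~\ref{lem:transport}. We find that $\langle k_{P(t)},E_t\rangle$ is constant. Compare $t=0$ with $t=1$ using \eqref{eq:push}.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $w\in C_c^\infty(\R)$, and let $Z_j\to Z$ in $\Sym\V$, where $tI+Z>0$ on the support of $w$. For large $j$, the distributions $\int w(t)k_{tI+Z_j}\,dt$ are smooth functions supported in a fixed ball. They converge in $C^\infty$ to $\int w(t)k_{tI+Z}\,dt$.
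\end{lemma}
\begin{proof}
Their Fourier transforms $\int w(t)\cos\sqrt{t|\xi|^2+\xi^\top Z_j\xi}\,dt$ converge pointwise. Repeated integration by parts in $t$ shows that they decay faster than any power of $|\xi|$, uniformly in $j$. Apply dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

If (ii) holds, then (i) holds with $p=2$. If (iii) holds, extend $M_0$ to a parallel metric $M$. The integral of $M(\Psi,\cdot)$ over a loop $\gamma$ is $\frac12\langle M_0,K_\gamma(1)\rangle=0$, so this one-form is exact and (ii) holds.

It remains to deduce (iii) from (i). System \eqref{eq:sys} is invariant under time reversal, so we may replace $L$ by $\frac12(L(s,v)+L(s,-v))$. This preserves \eqref{eq:growth}. After adding a constant, we have $L_0\geq L_0(0)=0$. Convexity gives $E_t(v)\leq L_t(2v)-2L_t(v)$, and we also have $\frac{d}{d\lambda}\big(L_t(\lambda v)/\lambda\big)=E_t(\lambda v)/\lambda^2$. Therefore, as $|v|\to\infty$,
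\begin{equation}\label{eq:Lgrowth}
L_0(v)\geq c_0|v|^p,\qquad L_t(v)=o(|v|^{3p})\ \text{ uniformly in }t .
\end{equation}

\subsection{The virtual mass}\label{sec:mass}

Energy sublevel sets need not be convex. The next lemma provides a substitute.

\begin{lemma}\label{lem:convex}
Let $\ell$ be a smooth convex function on $\V$, let $e=(v\cdot\partial-1)\ell$, and let $\Omega_c=\{e\leq c\}$. Suppose that $c>0$ and that $\ell\leq c$ on the ball $|v|\leq2r$. Let $f=1$ or $f=(\xi\cdot v)^2$. Then, with $C$ depending only on $d$,
\[
\int_{\Omega_c}f\,\Delta\ell\,dv\leq\frac{Cc}{r^2}\int_{\Omega_{7c}}f\,dv,\qquad
r^2|\xi|^2\vol\Omega_c\leq C\int_{\Omega_{7c}}(\xi\cdot v)^2\,dv .
\]
\end{lemma}
\begin{proof}
Convexity gives $\partial\ell(v)\cdot w\leq e(v)+\ell(w)$ for all $v$ and $w$. In particular, $|\partial\ell|\leq c/r$ on $\Omega_c$. We claim that
\begin{equation}\label{eq:star}
v\in\Omega_c,\ |w|\leq r\quad\Longrightarrow\quad v'=(v+w)/2\in\Omega_{7c}.
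\end{equation}
The function $\psi(t)=\ell(w+t(v-w))$ is convex, so $t\psi'-\psi$ is nondecreasing for $t\geq0$. Comparing $t=1/2$ with $t=1$ gives
\[
e(v')-\partial\ell(v')\cdot w\leq e(v)-\partial\ell(v)\cdot w\leq3c .
\]
Since $2\,\partial\ell(v')\cdot w\leq e(v')+c$, the claim follows.

Let $\Gamma$ be a line parallel to the $i$th coordinate axis. The function $\partial_i\ell$ is monotone on $\Gamma$, so $\int_{\Gamma\cap\Omega_c}\partial_i^2\ell\leq2c/r$. If $v\in\Gamma\cap\Omega_c$, then by \eqref{eq:star} the segment of $\frac12\Gamma$ with centre $v/2$ and length $r$ lies in $\Omega_{7c}$. By convexity of $f$, the integral of $f$ over this segment is at least $rf(v)/4$. Hence
\[
\int_{\Gamma\cap\Omega_c}f\,\partial_i^2\ell\leq\frac{8c}{r^2}\int_{\frac12\Gamma\cap\Omega_{7c}}f .
\]
Integrating over all such lines and summing over $i$ proves the first inequality. For the second, apply \eqref{eq:star} with $w=\pm r\xi/|\xi|$, and integrate the inequality $\sum_\pm\big(\xi\cdot(v\pm w)/2\big)^2\geq r^2|\xi|^2/2$ over $v\in\Omega_c$.
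\end{proof}

\begin{proposition}\label{prop:mass}
If (i) holds, then the holonomy group preserves an inner product on $\V$.
\end{proposition}
\begin{proof}
Fix a loop $\gamma$ and put $N=d+3$. For large $c$, let $r=r_\gamma(c)$ be the largest number such that $L_t\leq c$ on $|v|\leq2r$ for all $t$. By \eqref{eq:Lgrowth},
\begin{equation}\label{eq:cubic}
c^{1/p}/r^3\to0\qquad\text{as }c\to\infty .
\end{equation}
For $f$ as in Lemma~\ref{lem:convex}, define
\[
I_t(f)=\int_\V f\,\max(c,E_t)^{-N}\,dv=N\int_c^\infty h^{-N-1}\int_{\{E_t\leq h\}}f\,dv\,dh .
\]
These integrals are bounded in $t$, because $|v|\leq Ch^{1/p}$ on $\{E_t\leq h\}$. Since $\partial^2L_t>0$, Lemma~\ref{lem:transport} gives $|\frac d{dt}E_t|\leq C\Delta L_t$. Apply Lemma~\ref{lem:convex} at each level $h\geq c$, with the same $r$. By Fubini's theorem, $I_t(f)$ is absolutely continuous in $t$, and
\[
\Big|\frac d{dt}I_t(f)\Big|\leq C\int_c^\infty h^{-N-2}\int_{\{E_t\leq h\}}f\,\Delta L_t\,dv\,dh\leq Cr^{-2}I_t(f).
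\]
Hence $I_1(f)=(1+O(r^{-2}))I_0(f)$, uniformly in $f$.

Define $\Sigma_c\in\Sym\V$ by $\xi^\top\Sigma_c\xi=I_0((\xi\cdot v)^2)/I_0(1)$. It does not depend on $\gamma$. Let $G_c=\Sigma_c^{-1}$. Since $E_1=E_0\circ A_\gamma$, the previous estimate says that
\begin{equation}\label{eq:almost}
G_c(A_\gamma v,A_\gamma v)=(1+O(r^{-2}))\,G_c(v,v),\qquad\text{uniformly in }v .
\end{equation}

Next we bound the eigenvalues of $\Sigma_c$. The second inequality of Lemma~\ref{lem:convex} gives $\Sigma_c\geq c_0r^2I$. The quantity $m(h)=h^{-d}\vol\{E_0\leq h\}$ tends to zero. So there is a sequence $c\to\infty$, independent of $\gamma$, along which $m(h)\leq2m(c)$ for all $h\geq c$. Along this sequence,
\[
I_0(|v|^2)\leq C\,m(c)\int_c^\infty h^{-N-1+d+2/p}\,dh\leq Cc^{2/p}I_0(1).
\]
The ratio of the longest to the shortest axis of the unit ball of $G_c$ is therefore at most $Cc^{1/p}/r$.

Let $\W\subset\V$ be invariant under holonomy, and let $\pi_c$ be the $G_c$-orthogonal projection onto $\W$. The map $A_\gamma^{-1}\pi_cA_\gamma$ is the orthogonal projection onto $\W$ for the inner product $A_\gamma^\top G_cA_\gamma$. By \eqref{eq:almost}, it differs from $\pi_c$ by $O(r^{-2})$ in the operator norm of $G_c$. In the fixed Euclidean norm, \eqref{eq:cubic} then gives
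\[
\|A_\gamma^{-1}\pi_cA_\gamma-\pi_c\|\leq Cc^{1/p}/r^3\to0\qquad\text{for every loop }\gamma .
\]
The projections onto $\W$ form a finite-dimensional affine space, and the equations $A_\gamma^{-1}\pi A_\gamma=\pi$ are affine in $\pi$. Any finitely many of them have a common solution, because they have approximate solutions and an affine map has closed image. By finite dimensionality they all have a common solution. Its kernel is an invariant complement of $\W$.

Thus $\V$ is a direct sum of irreducible subspaces. On each of them, normalize $G_c$ to have trace one and pass to a subsequential limit. By \eqref{eq:almost}, the limit is a nonzero invariant semidefinite form. Its kernel is invariant, so the form is definite. The sum of these forms is the required inner product.
\end{proof}

\subsection{The virtual potential}\label{sec:potential}

From now on $\V$ carries the invariant inner product, so that $\mathcal G$ acts on $\Sym\V$ by isometries. Let $\Phi'$ denote the linear part of $\Phi\in\mathcal G$, and let $\mathcal K$ be the closure of the group of linear parts. It is a compact group. Choose a $\mathcal G$-invariant affine subspace $P_*+\T$ of minimal dimension. Its direction $\T$ is $\mathcal K$-invariant.

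\begin{lemma}\label{lem:steer}
Let $\Pi\in\T$ be fixed by $\mathcal K$. There is a sequence $\Phi_1,\Phi_2,\dots$, drawn from a finite subset of $\mathcal G$, such that $Y_j=\Phi_j\circ\dots\circ\Phi_1(0)-j\Pi$ is bounded.
\end{lemma}
\begin{proof}
Since the action is isometric, we may move the origin to $P_*$. Consider the convex cone
\[
\mathcal N=\big\{Y\in\T:\ \sup\nolimits_{\Phi\in\mathcal G}\langle Y,\Phi(0)\rangle<\infty\big\},
\]
which is invariant under all linear parts. The action induced on $\mathcal N\cap-\mathcal N$ by orthogonal projection has bounded orbits, so it has a fixed point. By minimality of $\T$, it follows that $\mathcal N\cap-\mathcal N=\{0\}$.

Suppose that $\mathcal N\neq\{0\}$. Its relative interior is convex, is $\mathcal K$-invariant, and does not contain $0$. Averaging over $\mathcal K$ gives a nonzero fixed vector $Y\in\mathcal N$. The map $\Phi\mapsto\langle Y,\Phi(0)\rangle$ is then a homomorphism to $\R$ that is bounded above, so it vanishes. This gives $-Y\in\mathcal N$, a contradiction. Hence $\mathcal N=\{0\}$.

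By compactness of the unit sphere of $\T$, there is a finite set $\mathcal S\subset\mathcal G$ such that each $Y\in\T$ satisfies $\langle Y,\Phi^{-1}(0)+\Pi\rangle\geq|Y|$ for some $\Phi\in\mathcal S$. Start with $Y_0=0$, and choose $\Phi_j$ in this way for $Y=Y_{j-1}$. Then
\[
Y_j=\Phi_j'\big(Y_{j-1}-\Phi_j^{-1}(0)-\Pi\big),\qquad |Y_j|^2\leq|Y_{j-1}|^2-2|Y_{j-1}|+C,
\]
so the sequence is bounded.
\end{proof}

\begin{proposition}\label{prop:potential}
If (i) holds, then $\T$ contains no nonzero positive semidefinite tensor.
\end{proposition}
\begin{proof}
Suppose that it contains one. Averaging over $\mathcal K$, we get a nonzero $\Pi\geq0$ in $\T$ that is fixed by $\mathcal K$. Let $\W$ be the image of $\Pi$, and let $\pi$ be the orthogonal projection onto $\W$. Take $\Phi_j$ and $Y_j$ from Lemma~\ref{lem:steer}, with $|Y_j|\leq C_0$.

If $Z$ is fixed by $\mathcal K$, then $\Phi_j\circ\dots\circ\Phi_1(Z)=Z+j\Pi+Y_j$. Only finitely many loops are needed to realize the $\Phi_j$. So there is $\lambda_0>2C_0$ such that Proposition~\ref{prop:inv} applies at every step whenever $Z\geq\lambda_0I$. We obtain
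\begin{equation}\label{eq:shift}
\E(Z+j\Pi+Y_j)=\E(Z)\qquad\text{for all $j\geq 1$ and all $\mathcal K$-fixed }Z\geq\lambda_0I .
\end{equation}
We will rescale this identity along $\W$ and reach a contradiction with the growth of $L_0$.

{\em Choice of scales.} Let $f(\mu)=\max_{|v|\leq\mu}L_0(\Pi^{1/2}v)$ and $\alpha_i=\log_2f(2^i)$. By \eqref{eq:Lgrowth}, $pi-C\leq\alpha_i\leq3pi+C$ for large $i$. Fix $p'\in(1,p)$. There are infinitely many $i_0$ with $\alpha_{i_0}-\alpha_{i_0-1}\geq p'$. For each of them, choose $i\geq i_0$ maximizing $\alpha_i-4pi$. Then $\alpha_i-\alpha_{i-1}\geq p'$, and $\alpha_{i+l}-\alpha_i\leq4pl$ for all $l\geq0$.

Along a subsequence of the scales $\mu=2^i$, the convex functions $F_\mu(v)=L_0(\mu\Pi^{1/2}v)/f(\mu)$ therefore converge locally uniformly. The limit $F=F\circ\pi$ is convex, nonnegative and of polynomial growth, and it satisfies
\begin{equation}\label{eq:F}
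F(0)=0,\qquad\max_{|v|\leq1}F=1,\qquad\max_{|v|\leq1/2}F\leq2^{-p'}<\tfrac12 .
\end{equation}
Put $e=(v\cdot\partial-1)F$. It is a locally bounded function of polynomial growth.

{\em Passage to the limit.} Fix $\Lambda,\sigma>0$ and let $T_\mu=(\Lambda I+\mu^2\Pi)^{1/2}$. The difference $T_\mu-\mu\Pi^{1/2}$ is bounded, and $f(\mu)\to\infty$. For each $\delta\in(0,1)$, convexity thus gives, locally uniformly in $v$,
\[
F_\mu((1-\delta)v)-o(1)\leq L_0(T_\mu v)/f(\mu)\leq F_\mu(v/(1-\delta))+o(1).
\]
Hence $L_0\circ T_\mu/f(\mu)\to F$ locally uniformly.

Let $j=\lfloor\sigma\mu^2\rfloor$ and $Z_\mu=T_\mu^{-1}(j\Pi+Y_j)T_\mu^{-1}$. Along a further subsequence, $Z_\mu\to\sigma\pi+Y$, where $\pi Y=Y\pi=0$ and $|Y|\leq C_0/\Lambda$. Apply \eqref{eq:shift} with $Z=tT_\mu^2$ and $t>\lambda_0/\Lambda$. By \eqref{eq:push},
\[
\big\langle k_{tI+Z_\mu}-k_{tI},\ (v\cdot\partial-1)(L_0\circ T_\mu)\big\rangle=0 .
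\]
Multiply by $w(t)/f(\mu)$, where $w\in C_c^\infty(\lambda_0/\Lambda,\infty)$, and integrate in $t$. Lemma~\ref{lem:smooth} allows us to pass to the limit. Since $e=e\circ\pi$, formula \eqref{eq:push} reduces the result to the following identity, in which the kernels are those of $\W$:
\begin{equation}\label{eq:limit}
\Big\langle\int w(t)\big(k_{(t+\sigma)I}-k_{tI}\big)\,dt,\ e\Big\rangle=0 .
\end{equation}
The function $F$ does not depend on $\Lambda$ or $\sigma$. So \eqref{eq:limit} holds for all $w\in C_c^\infty(0,\infty)$ and all $\sigma>0$.

{\em Contradiction.} Define $J$ by $\langle J,w\rangle=\langle\int_\R w(t)k_{t^2I}\,dt,\,e\rangle$, again on $\W$. If $w$ is a Schwartz function, so is the inner integral, since its Fourier transform is $\int w(t)\cos(t|\xi|)\,dt$. Thus $J$ is an even tempered distribution on $\R$. By \eqref{eq:limit}, it is constant on $t\neq0$. It is therefore a constant plus a finite combination of derivatives of the Dirac mass at $0$.

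Take for $w$ the centred Gaussian density of variance $\lambda^2$. The inner integral is then the Gaussian density on $\W$ with covariance $\lambda^2I$. Let $g(\lambda)$ be the mean of $F$ for this density. We obtain that $\lambda g'(\lambda)-g(\lambda)=\langle J,w\rangle$ is a polynomial in $1/\lambda$. By convexity it lies between $0$ and $g(2\lambda)$, so it tends to $0$ as $\lambda\to0$. Hence it vanishes, and $g(\lambda)/\lambda$ is constant. For each $v$, the quotient $F(\lambda v)/\lambda$ is nondecreasing in $\lambda$, so it must be constant too. This contradicts \eqref{eq:F}.
\end{proof}

By Proposition~\ref{prop:potential} and the separation theorem, some positive definite form $M_0$ annihilates $\T$. After averaging, we may assume that $M_0$ is invariant under holonomy. Then, for every loop,
\[
\langle M_0,K_\gamma(1)\rangle=\langle M_0,\Phi_\gamma(P_*)-P_*\rangle=0 .
\]
This is (iii), and Theorem~\ref{thm:1} is proved. \qed

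\section{Examples}\label{sec:examples}

We return to the particle of Section~\ref{sec:intro} and prove Theorems~\ref{thm:2} and~\ref{thm:3}.

\begin{lemma}\label{lem:nonmech}
For any nonempty open $U\subset\R^2$, system \eqref{eq:ex} is not mechanical on $U\times\mathbb S^{d-2}$. If $d\geq4$, it is not mechanical on any nonempty open set.
\end{lemma}
\begin{proof}
Let $\nabla^S$ be the Levi-Civita connection of the sphere. For the connection of \eqref{eq:ex}, the fields $\partial_x$ and $\partial_z$ are parallel, and $\nabla_YZ=\nabla^S_YZ-\langle Y,Z\rangle\partial_z$ for vector fields $Y,Z$ on the sphere.

If $M$ is a parallel metric, then $M(\partial_z,\cdot)/M(\partial_z,\partial_z)$ is a parallel one-form. Its restriction to a sphere is dual to a vector field $Z$ with $\nabla^S_YZ=-Y$ for all $Y$. No such field exists on a circle. If $d\geq4$, the equation implies that the curvature of the sphere annihilates $Z$. Then $Z=0$, which is impossible on an open set.
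\end{proof}

Write $\br=(x,z)$, $u=\dot x$, $y=\dot z$, $\omega=\dot\theta$ and $\kappa=|\omega|^2$. Under \eqref{eq:ex}, the position in the plane after time $\tau$ is
\[
\br_\tau=(x_\tau,z_\tau)=\big(x+u\tau+\tfrac12\tau^2,\ z+y\tau+\tfrac12\kappa\tau^2\big).
\]
Call $W\in C^\infty(\R^2)$ {\bf admissible} if $W$ and each of its derivatives, evaluated at $\br_\tau$, decay faster than any power of $|\tau|$, locally uniformly in $(\br,u,y,\kappa)$. For admissible $W$, define
\begin{equation}\label{eq:LW}
L_W=\int_0^\infty\frac{W(\br_\tau)+W(\br_{-\tau})-2W(\br)}{\tau^2}\,d\tau .
\end{equation}

\begin{lemma}\label{lem:LW}
The function $L_W$ is smooth, and every solution of \eqref{eq:ex} solves its Euler--Lagrange equation. In the direction $(\alpha,\beta,\eta)$ of the variables $(u,y,\omega)$, its velocity Hessian is
\begin{equation}\label{eq:hess}
\int_\R D^2W(\br_\tau)\big[(\alpha,\ \beta+\tau\,\omega\cdot\eta)\big]\,d\tau+|\eta|^2\int_\R W_z(\br_\tau)\,d\tau ,
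\end{equation}
where $D^2W[\cdot]$ is the Hessian of $W$ as a quadratic form.
\end{lemma}
\begin{proof}
The numerator in \eqref{eq:LW} is smooth, is even in $\tau$, and vanishes at $\tau=0$. Together with admissibility, this gives smoothness and justifies differentiation under the integral. Formula \eqref{eq:hess} follows.

Along a solution, $\br_\tau=\br(t+\tau)$. Put $\psi(t)=DW(\br(t))$. Then $\partial L_W/\partial\dot\br=\int_0^\infty(\psi(t+\tau)-\psi(t-\tau))\,d\tau/\tau$. Integrating by parts,
\[
\frac d{dt}\frac{\partial L_W}{\partial\dot\br}=\int_0^\infty\frac{\partial}{\partial\tau}\big[\psi(t+\tau)+\psi(t-\tau)-2\psi(t)\big]\frac{d\tau}\tau=\frac{\partial L_W}{\partial\br}.
\]
The Euler--Lagrange equation for $\theta$ says that $(\partial L_W/\partial\kappa)\,\dot\theta$ is parallel along $\theta(t)$ on the sphere. This holds because $\theta(t)$ is a geodesic and $\partial L_W/\partial\kappa=\frac12\int_\R W_z(\br(t+\tau))\,d\tau$ does not depend on $t$.
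\end{proof}

\begin{example}[Proof of Theorem~\ref{thm:2}]
Let $\phi(x)=(1+x^2)^{2/3}$ and
\[
W(x,z)=\log\big(1+e^{z-\phi(x)}\big).
\]
Since $\phi(x_\tau)$ grows like $|\tau|^{8/3}$, the function $W$ is admissible. With $\varsigma(t)=e^t/(1+e^t)$, we have $W_z=\varsigma(z-\phi)>0$ and
\[
D^2W[(\alpha,\beta)]=\varsigma'(z-\phi)\,(\beta-\phi'\alpha)^2-\varsigma(z-\phi)\,\phi''\alpha^2 .
\]
Moreover, $\phi''\leq\frac43(1+x^2)^{-1/3}$. Put $x_*=\min_\tau x_\tau$. Then
\[
\frac43\int_\R(1+x_\tau^2)^{-1/3}\,d\tau=\frac{4\sqrt2}3\int_{x_*}^\infty\frac{d\zeta}{(1+\zeta^2)^{1/3}(\zeta-x_*)^{1/2}}\leq C_1
\]
for an absolute constant $C_1$. To see this, bound the integrand by $j(\zeta)+j(\zeta-x_*)$, where $j(\zeta)=(1+\zeta^2)^{-1/3}|\zeta|^{-1/2}$ is integrable. Define
\[
L=L_W+(C_1+1)\big(\tfrac12u^2+x\big)+|\omega|^2 .
\]
Solutions of \eqref{eq:ex} solve the Euler--Lagrange equation of each of the three summands. By \eqref{eq:hess}, the velocity Hessian of $L$ is at least
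\[
\alpha^2+2|\eta|^2+\int_\R\varsigma'\big(z_\tau-\phi(x_\tau)\big)\big(\beta+\tau\,\omega\cdot\eta-\phi'(x_\tau)\alpha\big)^2\,d\tau ,
\]
which is positive definite. This bound also shows that $L$ is superlinear along each ray on which $(u,\omega)\neq0$. On the remaining line $u=0$, $\omega=0$, we have
\[
\frac{\partial L}{\partial y}=\int_0^\infty\Big[\varsigma\big(z+y\tau-\phi(x_\tau)\big)-\varsigma\big(z-y\tau-\phi(x_\tau)\big)\Big]\frac{d\tau}\tau .
\]
By monotone convergence, this tends to $\pm\infty$ as $y\to\pm\infty$. So $(L(s,\lambda v)-L(s,0))/\lambda$ increases to infinity for each $v\neq0$. By Dini's theorem, the convergence is uniform on compact sets of unit vectors. Thus \eqref{eq:ex} is Tonelli, and Lemma~\ref{lem:nonmech} completes the proof. \qed
\end{example}

\begin{example}[Proof of Theorem~\ref{thm:3}]
Put $k=3p>3$. Choose a smooth function $\Upsilon$ that vanishes on $(-\infty,1]$, has $\Upsilon''>0$ on $(1,\infty)$, and satisfies $\Upsilon'\leq1$. For $\varepsilon\in(0,1]$, to be fixed below, let
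\[
W(x,z)=\int_1^\infty\lambda^k\,\Upsilon(S_\lambda(x,z))\,d\lambda,\qquad S_\lambda(x,z)=\frac{z-\lambda^2x-\varepsilon x^2}{\lambda^4}.
\]
Locally in $(x,z)$, the integrand vanishes for large $\lambda$, so $W$ is smooth. It vanishes where $x>0$ and $z<\varepsilon x^2$, so it is admissible. We take $L=L_W$, and we assume from now on that $\br\in\bar U$. Set
\[
\rho=1+|u|+|\omega|+|y|^{1/3}.
\]
By \eqref{eq:hess}, the velocity Hessian equals $\mathcal H+(|\eta|^2-2\varepsilon\alpha^2)\,\mathcal M$, where
\begin{align*}
\mathcal H&=\int_1^\infty\!\!\int_\R\lambda^{k-8}\,\Upsilon''(S_\lambda(\br_\tau))\big(\beta+\tau\,\omega\cdot\eta-(\lambda^2+2\varepsilon x_\tau)\alpha\big)^2\,d\tau\,d\lambda,\\
\mathcal M&=\int_1^\infty\!\!\int_\R\lambda^{k-4}\,\Upsilon'(S_\lambda(\br_\tau))\,d\tau\,d\lambda .
\end{align*}

{\em Upper bound on $\mathcal M$.} We claim that
\begin{equation}\label{eq:support}
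S_\lambda(\br_\tau)>1,\ \lambda\geq1\quad\Longrightarrow\quad\lambda\leq4\rho\ \text{ and }\ |\tau|\leq8\rho/\sqrt\varepsilon .
\end{equation}
If $\lambda\geq2\rho$, then $\lambda^2-\kappa\geq\lambda^2/2$, and maximizing over $\tau$ gives
\[
\lambda^4<z_\tau-\lambda^2x_\tau\leq5+\lambda^2+(y-\lambda^2u)^2/\lambda^2\leq10\lambda^2\rho^2 .
\]
If $|\tau|\geq8\rho$, then $x_\tau\geq\tau^2/4$ and $z_\tau\leq\rho^2\tau^2$, so $\varepsilon\tau^4/16<\rho^2\tau^2$. This proves \eqref{eq:support}. Since $k>3$, it follows that
\begin{equation}\label{eq:Mupper}
\mathcal M\leq C\varepsilon^{-1/2}\rho^{k-2},\qquad\text{with $C$ independent of }\varepsilon .
\end{equation}

{\em Lower bounds.} We claim that there are $c_0,\varepsilon_0>0$ such that, for all $\varepsilon\leq\varepsilon_0$,
\begin{equation}\label{eq:lower}
\mathcal H\geq c_0\big(\rho^{k-2}\alpha^2+\rho^{k-6}\beta^2\big),\qquad\mathcal M\geq c_0\rho^{k-2}.
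\end{equation}
Let $\delta=1/\rho$ and $(\hat u,\hat y,\hat\kappa)=(\delta u,\delta^3y,\delta^2\kappa)$. Substitute $(\rho\lambda,\rho\tau)$ for $(\lambda,\tau)$. With
\[
\hat x_\tau=\delta^2x+\hat u\tau+\tfrac12\tau^2,\qquad \hat z_\tau=\delta^4z+\hat y\tau+\tfrac12\hat\kappa\tau^2,\qquad \hat S=S_\lambda(\hat x_\tau,\hat z_\tau),
\]
we obtain
\begin{align*}
\mathcal H&=\rho^{k-6}\int_\delta^\infty\!\!\int_\R\lambda^{k-8}\,\Upsilon''(\hat S)\big(\beta+\tau\rho\,\omega\cdot\eta-(\lambda^2+2\varepsilon\hat x_\tau)\rho^2\alpha\big)^2\,d\tau\,d\lambda,\\
\mathcal M&=\rho^{k-2}\int_\delta^\infty\!\!\int_\R\lambda^{k-4}\,\Upsilon'(\hat S)\,d\tau\,d\lambda .
\end{align*}
The parameters lie in the compact set defined by $\br\in\bar U$, $\delta\geq0$, $\hat\kappa\geq0$ and $\delta+|\hat u|+\hat\kappa^{1/2}+|\hat y|^{1/3}=1$. At each point of this set, and for $\varepsilon=0$, there is a pair $(\lambda,\tau)$ with $\lambda>\delta$ and $\hat S>1$:
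\begin{itemize}
\item If $\delta>0$, take $\tau=0$ and $\lambda$ close to $\delta$, and use $z-x\geq3$.
\item If $\delta=0$ and $\hat\kappa>0$, take $\lambda^2<\hat\kappa$ and $\tau$ large.
\item If $\delta=\hat\kappa=0$, then $\max_\tau\hat S=(\hat y-\lambda^2\hat u)^2/(2\lambda^6)$. This exceeds $1$ for small $\lambda$, because $(\hat u,\hat y)\neq0$.
\end{itemize}
The functions $1$, $\tau$ and $\lambda^2$ are linearly independent on a small disc around this pair. So the contribution of the disc to the first integral is a positive definite form in $(\beta,\ \rho\,\omega\cdot\eta,\ \rho^2\alpha)$, and its contribution to the second integral is positive. Both properties persist for nearby parameters and small $\varepsilon$. The integrands are nonnegative, so compactness gives \eqref{eq:lower}.

By \eqref{eq:Mupper}, $2\varepsilon\mathcal M\leq C\sqrt\varepsilon\,\rho^{k-2}$. We now fix $\varepsilon$ so small that
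\begin{equation}\label{eq:elliptic}
\partial^2L\,[(\alpha,\beta,\eta)]\geq\tfrac12c_0\big(\rho^{k-2}(\alpha^2+|\eta|^2)+\rho^{k-6}\beta^2\big).
\end{equation}
Hence \eqref{eq:ex} is EL on $U\times\mathbb S^{d-2}$ with Lagrangian $L$.

{\em Growth.} We have $E(s,v)-E(s,0)=\int_0^1t\,\partial^2L(s,tv)[v]\,dt$. Using \eqref{eq:elliptic} for $t\in[\frac12,1]$ gives $E\geq c_0\rho^k$ for large $\rho$.

For the upper bound, $S_\lambda>1$ implies $\lambda\leq C(x^2+|z|)^{1/4}$. Since $\Upsilon(S)\leq\max(S,0)$, we get $0\leq W\leq C(x^2+|z|)^{(k+1)/4}$ on $\R^2$. For $\tau\leq\rho^{-3}$, the numerator in \eqref{eq:LW} is at most $C\rho^6\tau^2$. For $\rho^{-3}\leq|\tau|\leq C\rho$, we have $x_\tau^2+|z_\tau|\leq C\rho^3|\tau|$. For larger $|\tau|$, \eqref{eq:support} gives $W(\br_\tau)=0$. Therefore
\[
L\leq C\rho^3+C\int_0^{C\rho}(\rho^3\tau)^{(k+1)/4}\,\frac{d\tau}{\tau^2}\leq C\rho^k,
\]
where we used $k>3$ again. Since $L$ is convex and even in $v$, we have $E(s,v)\leq L(s,2v)-2L(s,0)\leq C\rho^k$.

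Finally, $c_0|v|^{1/3}\leq\rho\leq C(1+|v|)$ and $k=3p$. Hence $c_0|v|^p\leq E\leq C|v|^{3p}$ for large $|v|$. By Lemma~\ref{lem:nonmech}, the system is not mechanical. \qed
\end{example}

\end{document}
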